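\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
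\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Gain}{\mathtt{Gain}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\allowdisplaybreaks

\begin{document}

\title{Stochastic Linear Quadratic Problems with Random Coefficients\\ Can Be Solved at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic linear quadratic problems whose coefficients are Lipschitz functionals of the Brownian path and whose control enters the diffusion. We show that the exponential Euler scheme approximates the optimal control and the solution of the backward stochastic Riccati equation with order $1/2$, up to a logarithm. The constant is independent of the dimensions of state, control and noise, and of the stiffness. We then construct a randomized {\em nested rollout method}. In dimension $n$, and for every $\eta>0$, it returns an adapted $\e$-optimal control after $O(n^\eta\e^{-13-\eta})$ evaluations of the coefficients. It returns the initial value of the Riccati equation after $O(n^\eta\e^{-16-\eta})$ evaluations. No Markov structure, differentiability or smallness is assumed. As a consequence, linear quadratic problems for stochastic parabolic equations with random coefficients are solvable in time polynomial in $1/\e$.
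\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 65C30, 60H35, 93E20, 49N10, 65Y20.

\medskip
\noindent{\bf Key words}. Stochastic linear quadratic problem, backward stochastic Riccati equation, convergence rate, polynomial complexity.

\section{Introduction}

This paper is concerned with the numerical solution of the stochastic linear quadratic (SLQ) problem of minimizing
\begin{equation}\label{cost}
J(x_0;u)=\E\Big[\int_0^1\big(\ip{Qx}{x}+\ip{Ru}{u}\big)\rd t+\ip{Gx(1)}{x(1)}\Big]
\end{equation}
over adapted square-integrable controls $u(\cdot)$, subject to
\begin{equation}\label{state}
\mathrm dx=(Ax+A_1x+Bu)\rd t+\sum_{i=1}^d\lambda_i(C_ix+D_iu)\rd W^i,\qquad x(0)=x_0 .
\end{equation}
The matrix $A$ is deterministic and may be arbitrarily stiff. The numbers $\lambda_i$ normalize the noise. All other coefficients may depend on the whole past of the Brownian motion $W$; see Subsection~\ref{notation}.

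The optimal cost equals $\ip{P(0)x_0}{x_0}$, where $(P,\Lambda)$ solves the backward stochastic Riccati equation
\begin{equation}\label{riccati}
\begin{aligned}
-\mathrm dP={}&\Big[(A+A_1)^\top P+P(A+A_1)+Q-\sL^\top\sK^{-1}\sL\\
&\quad+\sum_i\big(\lambda_i^2C_i^\top PC_i+\lambda_iC_i^\top\Lambda_i+\lambda_i\Lambda_iC_i\big)\Big]\rd t-\sum_i\Lambda_i\rd W^i,\qquad P(1)=G,
\end{aligned}
\end{equation}
with $\sK=R+\sum_i\lambda_i^2D_i^\top PD_i$ and $\sL=B^\top P+\sum_i(\lambda_i^2D_i^\top PC_i+\lambda_iD_i^\top\Lambda_i)$. This is a matrix-valued backward stochastic differential equation (BSDE), and its generator is quadratic in the martingale integrand $\Lambda$. It goes back to Bismut \cite{Bismut}, and its solvability in general was proved by Tang \cite{Tang}.

Computing the solution is a different matter. L\"u, Wang, Wang and Zhang \cite{LWWZ} take the SLQ problem with random operator coefficients as one of two model problems for the {\em finite transposition method}. Wang, Wang and Zhang \cite{WWZ} recently analyzed that method for Lipschitz BSDEs with general terminal conditions. With $N$ time steps and Wiener chaos of order $M$, they obtain, for Malliavin regular data, a mean-square error of order $1/N+1/M$. The scalar trial space has dimension $\sum_{k<N}\binom{kd+M}{M}$. Hence their estimate guarantees a mean-square error $\e$ only when the number of unknowns is exponential in $1/\e$. The non-Markovian methods of \cite{BL,DD} also work in truncated chaos spaces.

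Multilevel Picard methods have polynomial cost, but the results of \cite{HJK,HJKN} concern Markovian equations. The discretizations of SLQ problems for stochastic heat equations in \cite{DP,PW} concern deterministic coefficients. We know of no algorithm of polynomial cost for \eqref{cost}--\eqref{state} with path-dependent coefficients and $D_i\ne0$, even for a scalar state. Nor do we know of a convergence rate for \eqref{riccati} that is uniform in the dimension.

We establish the following three results.
\begin{enumerate}[(1)]
\item The exponential Euler scheme with step $h$ approximates the optimal control and $P$ with error at most $\cC\sqrt h\log(2/h)$. The constant $\cC$ depends neither on the dimensions nor on $A$ (Corollary~\ref{rate}).
\item Let $n$ bound the dimensions of state and control, and let $\eta>0$. An adapted $\e$-optimal control can be computed online with $O(n^\eta\e^{-13-\eta})$ evaluations of the coefficients. The matrix $P(0)$ can be computed to accuracy $\e$ with $O(n^\eta\e^{-16-\eta})$ evaluations. The arithmetic cost is polynomial in $n$, $d$ and $1/\e$ (Theorem~\ref{main}, our main result).
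\item The same bounds in $\e$ hold for controlled stochastic parabolic equations (Theorem~\ref{spde}).
\end{enumerate}

The obstacle is the martingale integrand. Its usual Monte Carlo estimator on a grid of step $h$ has variance of order $1/h$, so each level of nesting multiplies the cost by a power of $1/h$. The Picard iterates of a BSDE converge in general no faster than $c^k/\sqrt{k!}$ \cite{HKN}, so a nested Picard scheme has unbounded depth on its finest grid. Our method avoids this as follows.
\begin{enumerate}[(i)]
\item The optimal feedback of a grid of step $h$ loses only about $h$ in cost when it is used on any finer grid (Section~\ref{sec-rate}).
\item A {\em rollout} simulates a given feedback and returns the best one-step response to it. It squares the loss, up to a logarithm in the number of time steps (Subsection~\ref{sec-rollout}).
\item Two rollouts therefore lead from the step $h$ to a step close to $h^2$. The logarithms of the costs of the successive levels form a geometric series (Subsection~\ref{sec-nested}).
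\end{enumerate}
The loss factors in (i) and (ii) must not depend on $n$. Otherwise the recursion could only start from a grid whose size grows with $n$, and the start alone would cost more than any power of $n$.

Several ingredients are borrowed. Policy iteration as Newton's method for Riccati equations is due to Kleinman \cite{Kleinman} and Hewer \cite{Hewer}, and rollouts are due to Tesauro and Galperin \cite{TG}. Grill et al.\ \cite{Grill} used second-order accuracy to obtain a recursion of polynomial cost for discounted, entropy-regularized planning. Lemma~\ref{regularity} adapts the $L^2$-regularity argument of J.~Zhang \cite{Zhang}. The proof of Theorem~\ref{twogrid} is a transposition argument in the spirit of \cite{LWWZ,WWZ}. Our dyadic decompositions are those of the Rademacher--Menshov inequality and of the triangular projection \cite{KP}. They take the place of the vector Carleson embedding, whose constant grows with the dimension \cite{NPTV}. The moments of random matrix products are estimated as in \cite{HNTW}.

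Section~\ref{prelim} introduces the discrete problems. Section~\ref{sec-rate} proves the convergence rate. Section~\ref{sec-alg} presents the algorithm and its error analysis. Section~\ref{sec-spde} treats stochastic parabolic equations.

\section{Preliminaries}\label{prelim}

\subsection{Notation and assumptions}\label{notation}

Let $W$ be a $d$-dimensional Brownian motion, and let $\lambda_i>0$ with $\sum_i\lambda_i=1$. The state and control spaces are Euclidean, of dimension at most $n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|u\|_2^2=\E\int|u|^2\rd t$. For a continuous path $\omega$, set
\[
|\omega|_\infty=\sum_i\lambda_i\max_t|\omega^i(t)|,\qquad \omega_t=\omega(\cdot\wedge t).
\]
The coefficients are collected in the tuple $a=(A_1,B,(C_i),(D_i),Q,R,G)$, whose last entry is used only at $t=1$. The largest operator norm of its entries is denoted by $\|a\|$. We assume the following.
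\begin{enumerate}
\item[{\bf(A)}] $A$ is symmetric and negative semidefinite, and is given in diagonal form.
\item[{\bf(B)}] The coefficients at time $t$ are $a(t,W)$. The matrices $Q,R,G$ are symmetric, and for some $L\ge1$,
\begin{gather}
\|a\|\le L,\qquad Q\ge0,\qquad G\ge0,\qquad R\ge L^{-1}I,\label{bounds}\\
\|a(t,\omega)-a(s,\omega')\|\le L\big(|t-s|^{1/2}+|\omega_t-\omega'_s|_\infty\big).\notag
\end{gather}
\end{enumerate}
Algorithms access $a$ only through {\em evaluations}, which return $a(t,\omega)$ for a given time $t$ and polygonal path $\omega$. The letter $\cC$ denotes constants that depend only on $L$.

Time steps $h$ and $\tau$ are negative powers of $2$, except that $\tau=0$ stands for continuous time. Let $\nu_h(s)$ be the largest multiple of $h$ not exceeding $s$, and $\nu_0(s)=s$. The semigroup $S_t=e^{tA}$ is contractive, and for $0\le r\le h$,
\begin{equation}\label{semigroup}
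\|(I-S_r)S_t\|\le\min\{1,h/t\},\qquad |(S_r-S_h)z|\le|(I-S_h)z| .
\end{equation}
Put $o_h=\sum_i\lambda_i\max_{|t-s|\le h}|W^i(t)-W^i(s)|$. By \cite{FN} and Minkowski's inequality,
\begin{equation}\label{osc}
(\E\,o_h^q)^{1/q}\le c_q\sqrt{h\log(2/h)},\qquad q\ge1,
\end{equation}
where $c_q$ depends only on $q$.

\begin{remark}
For fixed $d$ one may take $\lambda_i=1/d$. Assumption (B) allows bounded Lipschitz functions of running maxima, averages and delayed values of $W$. Other horizons reduce to $[0,1]$ by scaling. Source terms and tracking costs are included by adding a constant coordinate to the state.
\end{remark}

\begin{lemma}\label{mild}
For adapted $f,g_i$, set $e(r)=\E[|f(r)|^2+\sum_i\lambda_i|g_i(r)|^2]$ and
\begin{equation}\label{mildeq}
X(s)=S_{s-t}x+\int_t^sS_{s-\nu_\tau(r)}\Big(f(r)\rd r+\sum_i\lambda_ig_i(r)\rd W^i(r)\Big).
\end{equation}
Then $\E|X(s)|^2\le\cC(|x|^2+\int_t^se)$. If $t\in h\mathbb Z$ and $0\le\tau'\le h$, then
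\[
\E\int_t^1|X(\nu_{\tau'}(s))-X(\nu_h(s))|^2\rd s\le\cC h\Big(|x|^2+\int_t^1e\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from the It\^o isometry. Let $\theta(r)=\min\{1,h/r\}$ and $s_0\le s'\le (s_0+h)\wedge1$. The difference $X(s')-X(s_0)$ is $(S_{s'-s_0}-I)X(s_0)$ plus an integral over $[s_0,s']$. By \eqref{semigroup},
\[
\E|X(s')-X(s_0)|^2\le\cC\Big(\theta(s_0-t)^2|x|^2+\int_t^{s_0}\theta(s_0-r)^2e(r)\rd r+\int_{s_0}^{(s_0+h)\wedge1}e\Big).
\]
Multiply by $h$ and sum over $s_0\in h\mathbb Z$, using $\sum_{s_0\ge r}\theta(s_0-r)^2\le\cC$.
\end{proof}

\subsection{Discrete problems and policies}

Let $\tau=1/N$, $t_k=k\tau$ and $\xi_k=W(t_{k+1})-W(t_k)$.

\begin{definition}
A {\em discrete problem} with step $\tau$ and initial index $k_0$ is a family of tuples $a_k$, $k_0\le k\le N$. Each $a_k$ is a function of $(\xi_{k_0},\dots,\xi_{k-1})$ that obeys \eqref{bounds} and is $5L$-Lipschitz for the norm $\sum_i\lambda_i\max_j|\xi^i_{k_0}+\dots+\xi^i_j|$. The state equation is $x_{k+1}=\sF_kx_k+\sE_ku_k$, where
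\[
\sF_k=S_\tau\Big(I+\tau A_{1,k}+\sum_i\lambda_iC_{i,k}\xi_k^i\Big),\qquad
\sE_k=S_\tau\Big(\tau B_k+\sum_i\lambda_iD_{i,k}\xi_k^i\Big).
\]
The cost is $\E[\sum_{k<N}\tau(\ip{Q_kx_k}{x_k}+\ip{R_ku_k}{u_k})+\ip{G_Nx_N}{x_N}]$. A {\em node} is an index $k$ together with values of $\xi_{k_0},\dots,\xi_{k-1}$. Expectation from that node is written $\E_k$.
\end{definition}

At grid points, the state coincides with \eqref{mildeq} for
\begin{equation}\label{fg}
f=A_1X(\nu_\tau(\cdot))+Bu,\qquad g_i=C_iX(\nu_\tau(\cdot))+D_iu .
\end{equation}
For $\tau=0$ this is \eqref{state}. Given $t\in\tau\mathbb Z$ and a path $\omega$, let $\omega^{t,\tau}$ follow $\omega$ up to time $t$, and afterwards the polygon through the points $\omega(t)+W(t_k)-W(t)$. The discrete problem with $a_k=a(t_k,\omega^{t,\tau})$, started at $t$, is denoted by $\cP^\tau(t,\omega)$. The continuous problem, in which $\omega$ is continued by $W$ itself, is denoted by $\cP^0(t,\omega)$.

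For a matrix function $\Xi\ge0$ on the nodes, define
\[
\sK_k(\Xi)=R_k+\tau^{-1}\E_k[\sE_k^\top\Xi_{k+1}\sE_k],\quad
\sL_k(\Xi)=\tau^{-1}\E_k[\sE_k^\top\Xi_{k+1}\sF_k],\quad
\Theta_k(\Xi)=-\sK_k(\Xi)^{-1}\sL_k(\Xi).
\]
The discrete Riccati equation is $P_N=G_N$ and
\begin{equation}\label{dric}
P_k=\tau(Q_k+\Theta_k^\top R_k\Theta_k)+\E_k[\Phi_k^\top P_{k+1}\Phi_k],\qquad
\Theta_k=\Theta_k(P),\quad\Phi_k=\sF_k+\sE_k\Theta_k .
\end{equation}
Write $\sK_k=\sK_k(P)$ and $\Phi_{j,k}=\Phi_{j-1}\cdots\Phi_k$. By completing squares, the cost of a control $u$ started from $x$ at a node $k$ is
\begin{equation}\label{square}
\ip{P_kx}{x}+\E_k\sum_{j\ge k}\tau|\sK_j^{1/2}(u_j-\Theta_jx_j)|^2 .
\end{equation}
This remains true if $u$ uses additional information that is independent of the future increments. We write $P^\tau(t,\omega)$ and $\Theta^\tau(t,\omega)$ for the initial values of $P$ and $\Theta$ in $\cP^\tau(t,\omega)$. The matrix of the optimal cost of $\cP^0(t,\omega)$ is $P(t,\omega)$.

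\begin{lemma}\label{basic}
In a discrete problem, $\|P_k\|+\|\sK_k\|\le\cC$, the function $P_k$ is $\cC$-Lipschitz, and $\|\Theta_k\|\le\kappa$, where $\kappa$ depends only on $L$. Moreover, for $\Xi\ge0$,
\begin{equation}\label{gaindiff}
\Theta_k(\Xi)-\Theta_k=-\sK_k(\Xi)^{-1}\tau^{-1}\E_k[\sE_k^\top(\Xi-P)_{k+1}\Phi_k],
\end{equation}
and the norm of this matrix is at most $\cC\tau^{-1/2}\sup\|\Xi_{k+1}-P_{k+1}\|$.
\end{lemma}

\begin{proof}
Comparison with $u=0$ shows that $\|P_k\|\le\cC$ and that optimal controls satisfy $\|u\|_2\le\cC|x|$. Suppose that the future coefficients seen from two nodes with the same index differ by at most $\theta$. By Lemma~\ref{mild} and Gronwall's inequality, the two costs of such a control differ by at most $\cC\theta|x|^2$. Hence $P_k$ is Lipschitz.

It follows that $\|\E_k[\xi^i_kP_{k+1}]\|\le\cC\tau$. All other terms in $\E_k[\sE_k^\top P_{k+1}\sF_k]$, and all terms in $\E_k[\sE_k^\top P_{k+1}\sE_k]$, are of order $\tau$ by inspection. Since $\sK_k\ge L^{-1}I$, this bounds $\sK_k$ and $\Theta_k$. Finally, \eqref{gaindiff} follows from $\sL_k(P)+\sK_k(P)\Theta_k=0$, and its norm is estimated using $\E_k\|\sE_k\|^2\le\cC\tau$.
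\end{proof}

A {\em policy} assigns to each node a random gain $\wt\Theta_k$ with $\|\wt\Theta_k\|\le\kappa+2$. The gain depends on the node and on a seed $\zeta_k$. The seeds are independent of each other and of $W$, and $\E_k$ also averages over $\zeta_k,\zeta_{k+1},\dots$. With $\wt\Phi_k=\sF_k+\sE_k\wt\Theta_k$, the {\em cost matrix} of the policy is
\[
Y_k=\sum_{j=k}^{N-1}\tau\wt\Phi_{j,k}^\top(Q_j+\wt\Theta_j^\top R_j\wt\Theta_j)\wt\Phi_{j,k}+\wt\Phi_{N,k}^\top G_N\wt\Phi_{N,k},
\]
and its {\em value} is $\wt P_k=\E_kY_k$. By \eqref{square},
\begin{equation}\label{defect}
\wt P_k-P_k=\E_k\sum_{j\ge k}\tau\wt\Phi_{j,k}^\top\Gamma_j^\top\sK_j\Gamma_j\wt\Phi_{j,k},\qquad \Gamma_j=\wt\Theta_j-\Theta_j .
\end{equation}
The {\em defect} of the policy is the supremum of $\|\wt P_k-P_k\|$ over all nodes. Since the gains are bounded, the Burkholder--Davis--Gundy and Gronwall inequalities give
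\begin{equation}\label{moment}
\E_k|\wt\Phi_{j,k}x|^4\le\cC|x|^4 .
\end{equation}
This applies in particular to the optimal gains.

\begin{lemma}\label{matrix}
The mean of $M$ independent copies of a centered random matrix $Z$ of size at most $n\times n$ has mean-square operator norm at most $\cC M^{-1}\log(2n)\,\E\|Z\|^2$. For every policy,
\[
\E_k\|Y_k\|^2\le\exp\big(\cC\sqrt{\log2n}\big).
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{S_p}$ be the Schatten norm, and $\|Z\|_{p,q}=(\E\|Z\|_{S_p}^q)^{1/q}$. We use the following inequality from \cite[Section 4]{HNTW}, which goes back to \cite{RX}. If $2\le q\le p$ and $\E(Z'\,|\,Z)=0$, then
\[
\|Z+Z'\|_{p,q}^2\le\|Z\|_{p,q}^2+(p-1)\|Z'\|_{p,q}^2 .
\]
The choice $q=2$, $p=2+\log n$ gives the first assertion. For the second, apply the inequality with $q=4$ to the drift and noise parts of $\wt\Phi_j\wt\Phi_{j,k}$. This gives $\|\wt\Phi_{j+1,k}\|_{p,4}^2\le(1+\cC p\tau)\|\wt\Phi_{j,k}\|_{p,4}^2$. Hence $\|\wt\Phi_{j,k}\|_{p,4}^2\le e^{\cC p}n^{2/p}$, and we take $p=4+\sqrt{\log n}$.
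\end{proof}

\section{Convergence rate of the time discretization}\label{sec-rate}

\subsection{Regularity of the adjoint state}

Consider a discrete problem with step $h=1/N$, and write $S=S_h$. Let $(y_k,v_k)$ be the optimal state and control from $x$. Define
\[
p_k=P_ky_k,\qquad\bar p_k=\E_k[Sp_{k+1}],\qquad q_k^i=h^{-1}\E_k[\xi_k^iSp_{k+1}] .
\]
Then \eqref{dric} and $\sL_k(P)+\sK_k\Theta_k=0$ yield the adjoint equations
\begin{equation}\label{adjoint}
p_k=\bar p_k+h\Big(Q_ky_k+A_{1,k}^\top\bar p_k+\sum_i\lambda_iC_{i,k}^\top q_k^i\Big),\qquad
0=R_kv_k+B_k^\top\bar p_k+\sum_i\lambda_iD_{i,k}^\top q_k^i .
\end{equation}

\begin{lemma}\label{regularity}
We have $|\bar p_k|+|q_k^i|\le\cC|y_k|$, and
\begin{gather}
\sum_k\E\Big|Sp_{k+1}-\bar p_k-\sum_iq_k^i\xi_k^i\Big|^2\le\cC h\log^2(2/h)|x|^2,\label{reg1}\\
\sum_k\E\Big[h|Sp_{k+1}-\bar p_k|^2+h|(I-S)p_{k+1}|^2+|(I-S)(p_{k+1}-\E_kp_{k+1})|^2\Big]\le\cC h|x|^2 .\label{reg2}
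\end{gather}
\end{lemma}

\begin{proof}
Mollification in the increments preserves the definition of a discrete problem, and the estimates pass to the limit. We may therefore assume that the $a_k$, and hence the $P_k$, are continuously differentiable.

\step1 For a symmetric matrix function $\Sigma$ on the nodes, set
\[
\cL[\Sigma]_k=\E_k\Big[\sum_{j=k}^{N-1}h\Phi_{j,k}^\top\Sigma_j\Phi_{j,k}+\Phi_{N,k}^\top\Sigma_N\Phi_{N,k}\Big],
\]
and put $m_k=\cL[\Sigma]_ky_k$ and $\mu_k[\Sigma]=S(m_{k+1}-\E_km_{k+1})$. We claim that, if $\sup\|\Sigma\|\le1$, then
\begin{equation}\label{lyap}
\|\cL[\Sigma]_k\|\le\cC,\qquad\sum_k\E|\mu_k[\Sigma]|^2\le\cC|x|^2,\qquad
\|(I-S)\cL[\Sigma]_k\|^2\le\cC\Big(h+\frac1{(N-k+1)^2}\Big).
\end{equation}
The first bound follows from \eqref{moment}. For the second, put $\bar m_k=\E_k[Sm_{k+1}]$. Since $m_k=h\Sigma_ky_k+\E_k[\Phi_k^\top m_{k+1}]$,
\[
|m_k|+|\bar m_k|\le\cC|y_k|,\qquad|m_k-\bar m_k|\le\cC h|y_k|+\cC\big(h\,\E_k|\mu_k|^2\big)^{1/2}.
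\]
Thus $|m_k|^2\le|\bar m_k|^2+\cC h|y_k|^2+\frac12\E_k|\mu_k|^2$. Also $|\bar m_k|^2+\E_k|\mu_k|^2\le\E_k|m_{k+1}|^2$. Therefore
\[
\tfrac12\E|\mu_k|^2\le\E|m_{k+1}|^2-\E|m_k|^2+\cC h|x|^2,
\]
and we sum over $k$.

For the third bound, note that $\|S^l(I-S)\|\le1/(l+1)$. Formula \eqref{mildeq} and Gronwall's inequality give
\[
\E_k|\Phi_{j,k}(I-S)z|^2\le\cC\big(h+(j-k+1)^{-2}\big)|z|^2 .
\]
Insert this in the definition of $\ip{\cL[\Sigma]_k(I-S)z}{z'}$ and use the Cauchy--Schwarz inequality and symmetry.

\step2 By \eqref{dric}, $P=\cL[\Sigma]$ for a bounded $\Sigma$. We now represent the derivatives of $P$ in the same form. Fix $i$. For a real sequence $\psi$, let $\partial_\psi$ be the derivative in the direction that moves each partial sum $\xi^i_{k_0}+\dots+\xi_j^i$ by $\psi_j$. Then $\|\partial_\psi a_j\|\le5L\lambda_i\max|\psi|$. The derivative $\partial_k^i$ with respect to $\xi_k^i$ corresponds to $\psi=\chi_{[k,N)}$.

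Define $\Sigma_N^\psi=\partial_\psi G_N$ and, for $j<N$,
\[
\Sigma_j^\psi=\partial_\psi Q_j+\Theta_j^\top(\partial_\psi R_j)\Theta_j+h^{-1}\E_j\big[\dot\Phi_j^\top P_{j+1}\Phi_j+\Phi_j^\top P_{j+1}\dot\Phi_j\big].
\]
Here $\dot\Phi_j$ is the variation of $\sF_j+\sE_j\Theta_j$ when $a_j$ varies by $\partial_\psi a_j$ and $\Theta_j,\xi_j$ are held fixed. The map $\psi\mapsto\Sigma^\psi$ is linear. As in the proof of Lemma~\ref{basic},
\begin{equation}\label{source}
\sup\|\Sigma^\psi\|\le\cC\lambda_i\max|\psi| .
\end{equation}
Differentiate \eqref{dric}, at the indices $j>k$, with respect to $\xi^i_k$. The derivative of $\Theta_j$ drops out, because $\Theta_j$ minimizes the right-hand side. We obtain
\begin{equation}\label{deriv}
\partial_k^iP_{k+1}=\cL[\Sigma^{\chi_{[k,N)}}]_{k+1},\qquad
\partial_k^ip_{k+1}=(\partial_k^iP_{k+1})y_{k+1}+\lambda_iP_{k+1}S(C_{i,k}y_k+D_{i,k}v_k).
\end{equation}

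\step3 We claim that
\begin{equation}\label{rm1}
\sum_k\E\big|\mu_k[\Sigma^{\chi_{[k,N)}}]\big|^2\le\cC\lambda_i^2\log^2(2N)|x|^2 .
\end{equation}
Each interval $[k,N)$ is a disjoint union of dyadic intervals of distinct lengths, and there are at most $\log_2(2N)$ lengths. By the triangle inequality it suffices to treat one length. Its contribution is at most $\sum_I\sum_k\E|\mu_k[\Sigma^{\chi_I}]|^2$, where $I$ runs over the dyadic intervals of that length. This sum equals the average of $\sum_k\E|\mu_k[\Sigma^\psi]|^2$ over $\psi=\sum_I\pm\chi_I$ with independent uniform signs. Since $\max|\psi|\le1$, it is at most $\cC\lambda_i^2|x|^2$ by \eqref{lyap} and \eqref{source}. This proves \eqref{rm1}.

\step4 For a function $F$ of $\xi\sim N(0,hI)$, the Hermite expansion gives $h^{-1}\E[\xi^iF]=\E\partial_iF$ and
\[
\operatorname{Var}F\le h\sum_i\E|\partial_iF|^2,\qquad
\E\Big|F-\E F-\sum_i\xi^i\,\E\partial_iF\Big|^2\le h\sum_i\operatorname{Var}(\partial_iF).
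\]
We apply these formulas to functions of $\xi_k$ at a fixed node. By \eqref{deriv}, $\E_k|\partial_k^ip_{k+1}|^2\le\cC\lambda_i^2|y_k|^2$. This bounds $q_k^i$ and the first term of \eqref{reg2}. The bound for $\bar p_k$ is immediate.

The conditional variance of $S\partial_k^ip_{k+1}$ is at most $2\E_k|\mu_k[\Sigma^{\chi_{[k,N)}}]|^2+\cC\lambda_i^2h|y_k|^2$. So \eqref{rm1} implies \eqref{reg1}.

Finally, the third bound in \eqref{lyap} applies to $P_{k+1}$ and to $\partial^i_kP_{k+1}$. It gives
\[
\E|(I-S)p_{k+1}|^2+\sum_i\E|(I-S)\partial_k^ip_{k+1}|^2\le\cC\big(h+(N-k)^{-2}\big)|x|^2 .
\]
The right-hand side has sum at most $\cC|x|^2$ over $k$. This bounds the other two terms of \eqref{reg2}.
\end{proof}

\subsection{Comparison of two grids}

Fix the problem $\cP^h(t,\omega)$, with coefficients $a_k$, optimal gains $\Theta_k^h$ and optimal pair $(y_k,v_k)$ from $x$. Let $v(s)=v_k$ on $[t_k,t_{k+1})$. Let $\rho\ge\sqrt h\log(2/h)$.

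A {\em $\rho$-refinement} of $\cP^h(t,\omega)$ is a second problem on $[t,1]$. It is either a discrete problem with step $\tau\le h$, or a continuous problem ($\tau=0$) with adapted coefficients that obey \eqref{bounds}. Its coefficients $a(s)$, taken constant on the cells if $\tau>0$, must satisfy
\[
\E\|a(s)-a_k\|^4\le\rho^4\qquad\text{whenever }\nu_h(s)=t_k .
\]

\begin{theorem}\label{twogrid}
Let $u^*$ be the optimal control from $x$ of a $\rho$-refinement, and let $P^*$ be the matrix of its optimal cost. Then
\[
\|v-u^*\|_2\le\cC\rho|x|,\qquad\|P^h(t,\omega)-P^*\|\le\cC\rho .
\]
Suppose further that $\tau>0$, and that a policy for the refinement has, at each node with time in $[t_k,t_{k+1})$, mean-square distance at most $\rho^2$ from $\Theta_k^h$. Then its control $\wt u$ satisfies $\|\wt u-u^*\|_2\le\cC\rho|x|$, and its initial value is within $\cC\rho^2$ of $P^*$.
\end{theorem}

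\begin{proof}
\step1 We first compare the states. Let $\bar X$ be the process \eqref{mildeq}--\eqref{fg} with step $h$, coefficients $a_k$ and control $v$, so that $\bar X(t_k)=y_k$. Let $X$ be the state of the refinement under a control $u$.

By \eqref{semigroup}, the kernels $S_{s-\nu_\tau(r)}$ and $S_{s-\nu_h(r)}$ differ by at most $\min\{1,h/(s-r)\}$. The square of this bound has integral at most $2h$. For $r\in[t_k,t_{k+1})$, the integrands of $X$ and $\bar X$ differ by at most
\[
\cC\big(\|a(r)-a_k\|\,|y_k|+|X(\nu_\tau(r))-y_k|+|u(r)-v_k|\big).
\]
By \eqref{moment}, the first term has second moment at most $\cC\rho^2|x|^2$. We split the second term at $\bar X(\nu_\tau(r))$. For $u=v$, Lemma~\ref{mild} and Gronwall's inequality now give
\begin{equation}\label{consist}
\E|X(1)-y_N|^2+\|X\circ\nu_\tau-\bar X\circ\nu_h\|_2^2\le\cC\rho^2|x|^2 .
\end{equation}
In particular, the two costs of $v$ differ by at most $\cC\rho|x|^2$.

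For $u=\wt u$ we have $|\wt u(r)-v_k|\le\cC|X(\nu_\tau(r))-y_k|+\|\wt\Theta-\Theta^h_k\|\,|y_k|$. So the same argument gives \eqref{consist}, and also $\|\wt u-v\|_2\le\cC\rho|x|$.

\step2 Let $X$ correspond to $v$. Put $w=v-u^*$, and let $Z$ be the state of the refinement with initial value $0$ and control $w$. Its integrands $f,g_i$ satisfy
\[
\sup_s\E|Z(s)|^2+\|f\|_2^2+\sum_i\lambda_i\|g_i\|_2^2\le\cC\|w\|_2^2 .
\]
Let $\mathfrak b$ be the bilinear form of the cost of the refinement. Since $u^*$ is optimal,
\begin{equation}\label{coercive}
L^{-1}\|w\|_2^2\le\mathfrak b(Z,w;Z,w)=\mathfrak b(X,v;Z,w).
\end{equation}
Write $\approx$ for equality up to $\cC\rho|x|\|w\|_2$. By \eqref{consist}, Lemma~\ref{mild} and H\"older's inequality,
\begin{equation}\label{form}
\mathfrak b(X,v;Z,w)\approx\E\ip{p_N}{Z(1)}+\sum_k\E\int_{t_k}^{t_{k+1}}\big(\ip{Q_ky_k}{Z(t_k)}+\ip{R_kv_k}{w}\big)\rd s .
\end{equation}

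\step3 We show that the right-hand side of \eqref{form} is $\approx0$. Write
\[
p_{k+1}=\E_kp_{k+1}+\sum_i\int_{t_k}^{t_{k+1}}\mathfrak q^i\rd W^i .
\]
With $r=t_{k+1}-\nu_\tau(s)\in(0,h]$, formula \eqref{mildeq} gives the transposition identity
\[
\E\ip{p_{k+1}}{Z(t_{k+1})}=\E\ip{\bar p_k}{Z(t_k)}+\E\int_{t_k}^{t_{k+1}}\Big(\ip{S_rp_{k+1}}{f}+\sum_i\lambda_i\ip{S_r\mathfrak q^i}{g_i}\Big)\rd s .
\]
By \eqref{semigroup},
\begin{align*}
|S_rp_{k+1}-\bar p_k|&\le|(I-S_h)p_{k+1}|+|S_hp_{k+1}-\bar p_k|,\\
|S_r\mathfrak q^i-q^i_k|&\le|(I-S_h)\mathfrak q^i|+|S_h\mathfrak q^i-q_k^i| .
\end{align*}
By the It\^o isometry, Lemma~\ref{regularity} estimates exactly these four terms. After summation over $k$ we may therefore replace $S_rp_{k+1}$ by $\bar p_k$ and $S_r\mathfrak q^i$ by $q_k^i$.

Next we may replace $f$ by $A_{1,k}Z(t_k)+B_kw$ and $g_i$ by $C_{i,k}Z(t_k)+D_{i,k}w$. This follows from $|\bar p_k|+|q^i_k|\le\cC|y_k|$, \eqref{moment} and Lemma~\ref{mild}. The adjoint equations \eqref{adjoint} now give
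\[
\sum_k\E\big[\ip{p_{k+1}}{Z(t_{k+1})}-\ip{p_k}{Z(t_k)}\big]\approx-\sum_k\E\int_{t_k}^{t_{k+1}}\big(\ip{Q_ky_k}{Z(t_k)}+\ip{R_kv_k}{w}\big)\rd s .
\]
The left-hand side equals $\E\ip{p_N}{Z(1)}$. So \eqref{coercive} and \eqref{form} yield $\|w\|_2\le\cC\rho|x|$.

Finally, the cost of any control $u$ exceeds the optimal cost by at most $\cC\|u-u^*\|_2^2$. For randomized controls this follows by conditioning on the seeds. Together with Step~1, this proves the remaining assertions.
\end{proof}

By (B), the coefficients of $\cP^\tau(t,\omega)$, $0\le\tau\le h$, differ from those of $\cP^h(t,\omega)$ by at most $L(\sqrt h+o_h)$. Hence \eqref{osc} gives the following rate.

\begin{corollary}\label{rate}
Assume {\rm(A)} and {\rm(B)}. Let $u^h$ and $u^*$ be the optimal controls of $\cP^h(t,\omega)$ and $\cP^0(t,\omega)$ from $x$. For all $t\in h\mathbb Z\cap[0,1]$ and all $\omega$,
\[
\|u^h-u^*\|_2\le\cC\sqrt h\log(2/h)|x|,\qquad\|P^h(t,\omega)-P(t,\omega)\|\le\cC\sqrt h\log(2/h).
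\]
\end{corollary}

\begin{remark}
The order $1/2$ for the control cannot be improved. For $\mathrm dx=u\rd t+x\rd W$, $Q=0$ and $R=G=1$, the optimal control has a nonzero diffusion coefficient. Its distance from the adapted controls that are constant on the cells is therefore at least a multiple of $\sqrt h$.
\end{remark}

\section{The nested rollout method}\label{sec-alg}

\subsection{Error analysis of one rollout}\label{sec-rollout}

Fix a discrete problem with step $\tau=1/N$ and a policy $\pi$. Let $M=\lceil\tau^{-2}\Upsilon\rceil$, where $\Upsilon=\exp(\cC_0\sqrt{\log2n})$ and $\cC_0$ is chosen below.

\begin{algorithm}[Rollout of $\pi$]\label{rollout}
At a node $k$, simulate $M$ independent continuations, using $\pi$ from the index $k+1$ on. Summing over these continuations, form
\[
\wh\sK=R_k+\frac1{M\tau}\sum\sE_k^\top Y_{k+1}\sE_k,\qquad\wh\sL=\frac1{M\tau}\sum\sE_k^\top Y_{k+1}\sF_k .
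\]
Return $\wh\Theta_k=-\wh\sK^{-1}\wh\sL$ if this matrix has norm less than $\kappa+2$, and $\wh\Theta_k=0$ otherwise.
\end{algorithm}

This defines a new policy $\mathcal R\pi$. To analyze it, let $V_j$ be bounded matrices that depend on the node and on $\zeta_j$. With $\wt\Phi$ the closed loop of $\pi$, put
\[
[V]^2=\sup\Big\{\E_k\sum_{j\ge k}\tau|V_j\wt\Phi_{j,k}x|^2:\ \text{nodes }k,\ |x|=1\Big\}.
\]

\begin{lemma}\label{embed}
Let $z_k=x$ and $z_{j+1}=\wt\Phi_jz_j+\sE_jw_j$, where $w_j$ depends only on the increments before $j$ and the seeds up to $j$. Then
\[
\|Vz\|_2\le[V]\big(|x|+\cC\log(2N)\|w\|_2\big).
\]
\end{lemma}

\begin{proof}
By linearity we may take $x=0$. We number the indices so that $k=0$. For a dyadic interval $I=[I^-,I^+)$, let $z^I$ be the state at the index $I^+$ produced by the input $w\chi_I$. By Lemma~\ref{mild} and Gronwall's inequality,
\[
\E|z^I|^2\le\cC\sum_{j\in I}\tau\E|w_j|^2 .
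\]
Write $[0,j)$ as a disjoint union of dyadic intervals $I$ of distinct lengths. Then $z_j=\sum_I\wt\Phi_{j,I^+}z^I$. The intervals of one fixed length contribute to $Vz$ a process whose squared norm is at most
\[
\sum_I\E\sum_{j\ge I^+}\tau|V_j\wt\Phi_{j,I^+}z^I|^2\le[V]^2\sum_I\E|z^I|^2\le\cC[V]^2\|w\|_2^2 .
\]
There are at most $\log_2(2N)$ lengths.
\end{proof}

\begin{proposition}\label{newton}
There is $c_0\in(0,1]$, depending only on $L$, with the following property. Let $c_1\in(0,1]$, and let $\cC_0$ be large in terms of $L$ and $c_1$. Let $\delta\le c_0\sqrt\tau$.
\begin{enumerate}[\rm(i)]
\item If $\|\wt P_{k+1}-P_{k+1}\|\le\delta$ at all successors of a node, then at this node
\[
\E\|\wh\Theta_k-\Theta_k\|^2\le\cC\delta^2/\tau+c_1\tau/2 .
\]
\item If $\pi$ has defect at most $\delta$, then $\mathcal R\pi$ has defect at most $\cC(\delta^2\log^4(2N)+\tau)$.
\end{enumerate}
The constants $\cC$ do not depend on $c_1$.
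\end{proposition}

\begin{proof}
\step1 Let $\Theta'_k=\Theta_k(\wt P)$. By Lemma~\ref{basic}, $\|\Theta_k'-\Theta_k\|\le\cC\delta/\sqrt\tau$, which is at most $1$ if $c_0$ is small. Since $Y_{k+1}\ge0$, we have $\wh\sK\ge L^{-1}I$. Moreover,
\[
-\wh\sK^{-1}\wh\sL-\Theta'_k=-\wh\sK^{-1}(\wh\sL+\wh\sK\Theta'_k).
\]
The last factor is the mean of $M$ independent copies of $R_k\Theta_k'+\tau^{-1}\sE_k^\top Y_{k+1}(\sF_k+\sE_k\Theta_k')$. This matrix is centered, by the definition of $\Theta'_k$. By Lemma~\ref{matrix}, its mean-square norm is at most $\tau^{-1}\exp(\cC\sqrt{\log2n})$.

Since $\|\Theta'_k\|\le\kappa+1$, the cut-off in Algorithm~\ref{rollout} increases the error at most by the factor $\kappa+1$. Hence, for large $\cC_0$, Lemma~\ref{matrix} gives
\begin{equation}\label{noise}
\E\|\wh\Theta_k-\Theta_k'\|^2\le c_1\tau/4 .
\end{equation}
This proves (i).

\step2 We claim that, under the hypothesis of (ii),
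\begin{equation}\label{quad}
[\Theta'-\Theta]\le\cC\delta\log(2N).
\end{equation}
Put $\Delta=\wt P-P$ and $V=\sK^{1/2}\Gamma$. By \eqref{defect}, $[V]^2\le\delta$. Define
\[
U_j=\tau^{-1}\E_j\big[\sE_j^\top\Delta_{j+1}\wt\Phi_j\,\big|\,\zeta_j\big].
\]
Fix a node $k$ and a vector $x$, and let $x_j=\wt\Phi_{j,k}x$ and $w_j=U_jx_j$. Let $z$ be the state of Lemma~\ref{embed} with input $w$ and $z_k=0$, so that $z_l=\sum_{k\le j<l}\wt\Phi_{l,j+1}\sE_jw_j$. Insert \eqref{defect} for $\Delta_{j+1}$ and exchange the two sums:
\begin{align*}
\|w\|_2^2&=\E_k\sum_j\ip{\sE_jw_j}{\Delta_{j+1}x_{j+1}}
=\E_k\sum_j\sum_{l>j}\tau\ip{V_l\wt\Phi_{l,j+1}\sE_jw_j}{V_lx_l}\\
&=\E_k\sum_l\tau\ip{V_lz_l}{V_lx_l}\le\cC\log(2N)[V]^2\|w\|_2|x| .
\end{align*}
Thus $[U]\le\cC\delta\log(2N)$. Since $\Phi_j=\wt\Phi_j-\sE_j\Gamma_j$, formula \eqref{gaindiff} reads
\[
\Theta_j'-\Theta_j=-\sK_j(\wt P)^{-1}\Big(U_j-\tau^{-1}\E_j[\sE_j^\top\Delta_{j+1}\sE_j]\,\Gamma_j\Big).
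\]
The factor in front of $\Gamma_j$ has norm at most $\cC\delta$, and $[\Gamma]\le\cC\sqrt\delta$. This proves \eqref{quad}.

\step3 Let $x'$ be the state under $\mathcal R\pi$, started from $x$ at any node. Attach to each index an independent copy of the gain $\wt\Theta_j$ of $\pi$, and regard both seeds as $\zeta_j$. Then
\[
x'_{j+1}=\wt\Phi_jx_j'+\sE_jw_j,\qquad w_j=(\wh\Theta_j-\wt\Theta_j)x_j',\qquad\|w\|_2\le\cC|x| .
\]
Lemma~\ref{embed} and \eqref{quad} give $\|(\Theta'-\Theta)x'\|_2\le\cC\delta\log^2(2N)|x|$. By \eqref{noise}, $\|(\wh\Theta-\Theta')x'\|_2^2\le\cC\tau|x|^2$. Now (ii) follows from \eqref{square}.
\end{proof}

\subsection{Nested rollouts and their cost}\label{sec-nested}

Fix $\sigma\in(0,1/10)$ and a small threshold $\tau_*$. From now on the constants may also depend on $\sigma$. We define a randomized procedure $\Gain_\tau(t,\omega)$ that approximates $\Theta^\tau(t,\omega)$ for $t\in\tau\mathbb Z\cap[0,1)$. Every call uses fresh randomness.

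Proposition~\ref{newton} requires a small defect at {\em all} nodes, including those reached by unusually large oscillations of $W$. Step (2-1) below ensures this.

\begin{algorithm}[$\Gain_\tau(t,\omega)$]\label{gain}\
\begin{enumerate}[(1)]
\item If $\tau\ge\tau_*$, return the rollout, at the initial node of $\cP^\tau(t,\omega)$, of the policy given by $\Gain_\tau$ at the later times.
\item If $\tau<\tau_*$, let $h$ be the step with $h\le\tau^{1/(2-5\sigma)}<2h$, and put $\rho=h^{1/2-\sigma}$. Let $t'$ be the first multiple of $h$ larger than $t$. Write $\omega^f=\omega^{t,\tau}$. Let $\omega^c$ agree with $\omega^f$ up to $t'$, and interpolate it linearly between the multiples of $h$ afterwards.
\begin{enumerate}[(2-1)]
\item Let $\varrho(\varphi)=\min\{1,\rho/|\varphi|_\infty\}\varphi$. Define a discrete problem $\cP'$ with step $\tau$, started at $t$, by $a_j=a(t_j,\omega^f)$ for $t_j<t'$ and
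\[
a_j=a\big(t_j,\ \omega^c_{\nu_h(t_j)}+\varrho(\omega^f_{t_j}-\omega^c_{\nu_h(t_j)})\big)\qquad\text{for }t_j\ge t' .
\]
\item Let $\pi$ be the policy for $\cP'$ whose gain is $0$ for $t_j<t'$ and $\Gain_h(\nu_h(t_j),\omega^c)$ for $t_j\ge t'$.
\item Return the gain of $\mathcal R\mathcal R\pi$ at the initial node of $\cP'$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

The radial retraction $\varrho$ is $2$-Lipschitz. So the coefficients of $\cP'$ are $5L$-Lipschitz, and $\cP'$ is indeed a discrete problem.

\begin{proposition}\label{gainprop}
The constants $\cC_0$ and $\tau_*$ can be chosen, depending only on $L$ and $\sigma$, so that for all $\tau,t,\omega$,
\begin{equation}\label{invariant}
\E\|\Gain_\tau(t,\omega)-\Theta^\tau(t,\omega)\|^2\le\tau^{1-2\sigma}.
\end{equation}
One call uses at most $\cC n^\sigma\tau^{-\gamma-\sigma}$ evaluations, where $\gamma=6(2-5\sigma)/(1-5\sigma)$.
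\end{proposition}

\begin{proof}
\step1 Let $\tau\ge\tau_*$. We show by backward induction in $t$ that the mean-square error is at most $c_1\tau$. If this holds at all later times, then \eqref{defect} gives $\|\wt P_{k+1}-P_{k+1}\|\le\cC c_1\tau$. By Proposition~\ref{newton}(i), the mean-square error at time $t$ is at most $\cC c_1^2\tau+c_1\tau/2$. This is at most $c_1\tau$ if $c_1$ is small in terms of $L$. We fix such a $c_1$ and the corresponding $\cC_0$.

\step2 Let $\tau<\tau_*$, and assume \eqref{invariant} for the step $h>\tau$. Consider any node of $\cP'$ whose time $s\ge t'$ is a multiple of $h$. From this node on, and for all values of the increments,
\[
\|a_j-a(\nu_h(t_j),\omega^c)\|\le L(\sqrt h+\rho).
\]
So the remaining problem is a $\cC\rho$-refinement of $\cP^h(s,\omega^c)$. By the induction hypothesis and Theorem~\ref{twogrid}, $\|\wt P-P\|\le\cC\rho^2$ at this node.

From any other node, the next multiple of $h$ is reached within time $h$. Since the gains are bounded, the corresponding terms of \eqref{defect} add at most $\cC h$. The defect of $\pi$ is therefore at most
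\[
\cC h^{1-2\sigma}\le\cC\tau^{1/2+\sigma/4}.
\]
If $\tau_*$ is small, Proposition~\ref{newton}(ii) shows that $\mathcal R\pi$ has defect at most $\cC\tau$. By Proposition~\ref{newton}(i), the output has mean-square distance at most $\cC\tau$ from the optimal initial gain of $\cP'$.

\step3 It remains to compare $\cP'$ with $\cP^\tau(t,\omega)$. Their coefficients agree unless the oscillation $o_h$, taken over $[t',1]$, exceeds $\rho$. This event is independent of the first increment. By \eqref{osc} with $q$ large, its probability is at most $\cC h^4\le\cC\tau^2$.

Starting from a successor of the initial node, apply the optimal feedback of either problem in both problems. Outside the event, the two realized costs coincide. Their second moments are at most $\cC|x|^4$, by \eqref{moment}. Hence the two Riccati matrices differ by at most $\cC\tau$ at every successor. By Lemma~\ref{basic}, the optimal initial gains differ by at most $\cC\sqrt\tau$.

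The total mean-square error is thus at most $\cC\tau$. This implies \eqref{invariant} if $\tau_*$ is small.

\step4 Let $c(\tau)$ be the maximal number of evaluations in one call. A rollout makes at most $MN\le2\Upsilon\tau^{-3}$ evaluations and as many calls of the given policy. Therefore $c(\tau)\le\exp(\cC\sqrt{\log2n})$ for $\tau\ge\tau_*$, and
\[
c(\tau)\le\cC\Upsilon^2\tau^{-6}c(h)\qquad\text{for }\tau<\tau_* .
\]
Since $\gamma=6+\gamma/(2-5\sigma)$, induction gives $c(\tau)\le\tau^{-\gamma}\exp(\cC\ell\sqrt{\log2n})$. Here $\ell\le\cC\log\log(4/\tau)$ is the number of grids used. Finally,
\[
\cC\ell\sqrt{\log2n}\le\sigma\log(2n)+\frac{\cC^2\ell^2}{4\sigma},
\]
and the exponential of the last term is $O(\tau^{-\sigma})$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)}, and let $\eta>0$. There is a constant $\cC_\eta$, depending only on $L$ and $\eta$, such that the following holds for all $n$, $d$ and $\e\in(0,1)$.
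\begin{enumerate}[\rm(i)]
\item A randomized algorithm observes $W$ at the points of a grid and produces, without anticipation, a control $\wh u$ with
\[
L^{-1}\|\wh u-u^*\|_2^2\le J(x_0;\wh u)-J(x_0;u^*)\le\e|x_0|^2 .
\]
Here $u^*$ is the optimal control of \eqref{cost}--\eqref{state}, and expectations include the randomness of the algorithm. It uses at most $\cC_\eta n^\eta\e^{-13-\eta}$ evaluations.
\item A randomized algorithm returns a matrix $\wh P$ with $\E\|\wh P-P(0)\|^2\le\e^2$. It uses at most $\cC_\eta n^\eta\e^{-16-\eta}$ evaluations.
\end{enumerate}
In both cases, the number of arithmetic operations and Gaussian samples is at most $\cC_\eta d(n^3+\e^{-3})$ times the stated number of evaluations.
\end{theorem}

\begin{proof}
Let $\sigma$ be small. Let $h$ be the largest step with $h^{1-2\sigma}\le c\,\e$, where $c$ is a small constant, and put $\rho=h^{1/2-\sigma}$.

(i) Let $W^h$ be the polygon through the observed values of $W$. On $[t_k,t_{k+1})$ set
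\[
\wh u=\Gain_h(t_k,W^h)\,\wh y_k,\qquad\wh y_{k+1}=\sF_k\wh y_k+\sE_k\wh u(t_k),\qquad\wh y_0=x_0 .
\]
By \eqref{invariant} and Theorem~\ref{twogrid} with $\tau=h$, we have $\|\wh u-u^h\|_2\le\cC\rho|x_0|$. By Corollary~\ref{rate}, $\|u^h-u^*\|_2\le\cC\rho|x_0|$. The excess cost lies between $L^{-1}\|\wh u-u^*\|_2^2$ and $\cC\|\wh u-u^*\|_2^2$, which gives the error bound. The algorithm calls $\Gain_h$ exactly $1/h$ times.

(ii) Let $\tau=h^2$. In $\cP^\tau(0,0)$, use the policy with gains $\Gain_h(\nu_h(t_j),W^h)$. By Theorem~\ref{twogrid}, its value is within $\cC\rho^2$ of $P^\tau(0,0)$. By Corollary~\ref{rate}, $\|P^\tau(0,0)-P(0)\|\le\cC\rho^2$. Let $\wh P$ be the mean of $\lceil h^{-2}\Upsilon\rceil$ independent cost matrices $Y_0$. By Lemma~\ref{matrix}, its root-mean-square sampling error is at most $\cC h$ if $\cC_0$ is large. This takes at most $2\Upsilon h^{-4}$ calls of $\Gain_h$.

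As $\sigma\to0$ we have $\gamma\to12$. So Proposition~\ref{gainprop} gives both bounds on the number of evaluations.

Each simulated step needs $d$ Gaussian samples, $O(d)$ matrix operations, and the update of a polygon with at most $h^{-2}\le\cC\e^{-3}$ vertices. The test in Algorithm~\ref{rollout} is a test of positive definiteness, and costs $O(n^3)$ operations. The diagonal matrices $S_\tau$ are computed once for each grid.
\end{proof}

\section{Stochastic parabolic equations}\label{sec-spde}

Now let the state and control spaces be separable Hilbert spaces with given orthonormal bases. Let $\Pi_n$ and $\Pi_m'$ be the projections onto the first $n$ and $m$ basis vectors, respectively. Equation \eqref{state} is understood in the mild sense, and (B) in the operator norm. An evaluation returns finite sections of the coefficients. We replace (A) by the following assumption.
\begin{enumerate}
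\item[{\bf(P)}] $A$ is diagonal, with eigenvalues $-\alpha_j$, where $0\le\alpha_1\le\alpha_2\le\cdots$. For some $\beta\in(0,1]$ we have $\alpha_j\ge j^\beta/L-L$, and, uniformly in $(t,\omega)$,
\[
\|(I-\Pi'_m)R^{-1}O^*\Pi_n\|\le Ln^{1/\beta}m^{-\beta},\qquad O\in\{B,D_1,\dots,D_d\}.
\]
\end{enumerate}

\begin{theorem}\label{spde}
Assume {\rm(B)} and {\rm(P)}, and let $\eta>0$ and $|x_0|\le1$. An adapted $\e$-optimal control can be computed with $O(\e^{-13-\eta})$ evaluations. The optimal cost can be computed, with root-mean-square error $\e$, with $O(\e^{-16-\eta})$ evaluations. The arithmetic cost is $O(d\,\e^{-c})$, where $c$ depends only on $\beta$. The implied constants depend only on $L$, $\beta$ and $\eta$.
\end{theorem}

\begin{proof}
Let $J_n$ be the cost when \eqref{state} is projected by $\Pi_n$. Let $\cV=\inf J$ and $\cV_n=\inf J_n$. Let $\cV_{n,m}$ be the infimum of $J_n$ over controls with values in the range of $\Pi_m'$. This last problem satisfies (A) and (B). Its optimal control $u_{n,m}$ has $\E|u_{n,m}(t)|^2\le\cC$ for almost every $t$, by \eqref{moment} and Corollary~\ref{rate}. The control $\wh u$ of Theorem~\ref{main} obeys the same bound.

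\step1 Let $\alpha_n\ge1$. For any control $u$ with this bound, the mild formula gives
\[
\E|(I-\Pi_n)x(t)|^2\le\cC(e^{-2\alpha_nt}+\alpha_n^{-1}).
\]
Gronwall's inequality then yields
\begin{equation}\label{galerkin}
|J_{n'}(u)-J(u)|\le\cC\alpha_n^{-1/2},\qquad n'\ge n .
\end{equation}
Taking $u=u_{n,m}$, we get $\cV\le\cV_{n,m}+\cC\alpha_n^{-1/2}$. Taking $u=u_{n',m'}$, we get $\cV_n\le\cV_{n',m'}+\cC\alpha_n^{-1/2}$. For each fixed control $u$, $J_{n'}(\Pi'_{m'}u)\to J(u)$ as $n',m'\to\infty$. Hence $\cV_n\le\cV+\cC\alpha_n^{-1/2}$.

\step2 By It\^o's formula, the minimizer of $J_n$ is
\[
u_n=-R^{-1}\Big(B^*p+\sum_i\lambda_iD_i^*q^i\Big).
\]
Here $(p,q)$ solves the linear adjoint BSDE in the range of $\Pi_n$. Since $A\le0$, the energy estimate gives $\|p\|_2^2+\sum_i\|q^i\|_2^2\le\cC$. By (P), $\|(I-\Pi_m')u_n\|_2\le\cC n^{1/\beta}m^{-\beta}$. Therefore $\cV_{n,m}\le\cV_n+\cC n^{1/\beta}m^{-\beta}$ whenever $n^{1/\beta}m^{-\beta}\le1$.

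\step3 Choose $n$ and $m$, polynomial in $1/\e$, so that $\alpha_n^{-1/2}+n^{1/\beta}m^{-\beta}\le\e$. Then $|\cV_{n,m}-\cV|\le\cC\e$. Apply Theorem~\ref{main} to the projected problem, with a smaller value of $\eta$. By \eqref{galerkin}, the resulting control is $\cC\e$-optimal for $J$. Rescaling $\e$ completes the proof.
\end{proof}

\begin{example}
Let $A$ be the Dirichlet Laplacian on a smooth bounded domain in $\mathbb R^k$. Let both spaces be $L^2$, with the basis of eigenfunctions, and let $R=I$. Let the other coefficients be multiplication operators that satisfy (B). Suppose that the multipliers $B$ and $D_i$ are uniformly Lipschitz in space; they may be supported in a small control region. Then $B$ and $D_i$ are bounded on $H_0^1$, so
\[
\|(I-\Pi_m)O^*\Pi_n\|\le c(\alpha_n/\alpha_m)^{1/2},\qquad O\in\{B,D_1,\dots,D_d\}.
\]
By Weyl's law, (P) holds with $\beta=1/k$ after enlarging $L$. Thus Theorem~\ref{spde} covers the stochastic heat equation with path-dependent coefficients and with a localized control in both drift and diffusion.
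\end{example}

\begin{remark}
We do not claim that the exponents $13$ and $16$ are optimal, or that Algorithm~\ref{gain} is practical as it stands. The proofs use the smoothing estimate \eqref{semigroup} and the sign conditions \eqref{bounds}. They do not cover hyperbolic equations or indefinite weights.
\end{remark}

\end{document}
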